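\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dw}{\operatorname{dagw}}
\newcommand{\kw}{\operatorname{kw}}
\newcommand{\lead}{\operatorname{lead}}

\title{On the DAG-width of Digraphs of Small Kelly-width:\\ A Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DAG-width and Kelly-width are two standard analogues of treewidth for digraphs. Hunter and Kreutzer [SODA 2007] conjectured that each is at most a constant multiple of the other. Amiri et al.\ [STACS 2015] showed that DAG-width is at most quadratic in Kelly-width.

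We prove the conjecture in this direction: every digraph $D$ satisfies $\dw(D)\le 10\kw(D)-9$. The proof turns an elimination ordering into a monotone strategy for the cops, and every move of this strategy can be computed in polynomial time. We also show that the factor $10$ cannot be replaced by any constant below $2$. Our main tool adapts the way in which Neogi et al.\ [MFCS 2020] push separators through a digraph. It handles separators that are not minimum, and it gains flow in proportion to the size of the separator instead of one unit at a time.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the cops and robber game on a digraph $D$, cops that may land on arbitrary vertices try to catch a robber who runs along cop-free directed paths. The cops play \emph{monotonically} if the part of $D$ that is open to the robber never grows. Two widely studied width measures come from this game. The \emph{DAG-width} $\dw(D)$~\cite{BDHKO} is the number of cops needed for a monotone win against a visible robber who may run at any time. The \emph{Kelly-width} $\kw(D)$~\cite{HK} is the number needed against an invisible robber who runs only when a cop is about to land on him. Kelly-width can also be described by elimination orderings, which ties it to the factorization of unsymmetric matrices. On symmetric digraphs, both measures equal the treewidth plus one.

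When they introduced Kelly-width, Hunter and Kreutzer~\cite{HK} conjectured that the two measures are within constant factors of each other. They showed that $2\kw(D)-1$ cops can catch a visible robber, but their strategy need not be monotone. Kreutzer and Ordyniak~\cite{KO} then proved that monotonicity has a price, by constructing digraphs on which $3p-1$ cops catch a visible robber while a monotone strategy needs $4p-2$. That Kelly-width bounds DAG-width at all was first shown by Amiri, Kaiser, Kreutzer, Rabinovich and Siebertz~\cite{AKKRS,KKRS}, who obtained $\dw(D)=O(\kw(D)^2)$. As far as we know, this is the best published bound. It leaves the following half of the conjecture open.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textsf{Question (Hunter and Kreutzer):} Is there a constant $c$ such that $\dw(D)\le c\cdot\kw(D)$ for every digraph $D$?}}
\end{center}

Our main result answers this question positively.

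\begin{restatable}{theorem}{mainthm}\label{thm:main}
Every digraph $D$ satisfies $\dw(D)\le 10\kw(D)-9$. Moreover, given an elimination ordering of $D$ of width $k$, the moves of a monotone winning strategy for $10k+1$ cops can be computed in polynomial time each.
\end{restatable}

Symmetric digraphs show that a linear bound is the best possible. A small example shows that the constant has to be at least $2$.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
For every $k\ge 1$ there is a digraph $D_k$ with $\kw(D_k)\le k+1$ and $\dw(D_k)\ge 2k$.
\end{restatable}

The ideas behind Theorem~\ref{thm:main} are as follows.

\medskip\noindent
\textbf{Stranded cops.}~An elimination ordering of width $k$ places every vertex in a region with at most $k$ out-neighbours. The cops would like to enclose the robber by occupying the out-neighbours of his region. While they are landing, however, he may escape to another region, and the cops that have just landed may lie \emph{inside} it. These cops are stranded: monotonicity forbids lifting them as long as he can reach them. Repeated escapes could strand more and more cops. We prevent this by maintaining that the stranded cops can be routed out of their region with congestion $2$. A region with $k$ out-neighbours then holds at most $2k$ of them.

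\medskip\noindent
\textbf{Pushing the separator.}~To keep this invariant we must choose where new cops land. Here we follow the algorithm of Neogi, Ramanujan, Saurabh and Sharma~\cite{NRSS} for deletion to $\mathcal H$-free strong components. That algorithm grows a set across successive minimum separators, and makes progress because forcing the next boundary to be crossed raises the flow. We also grow a set. Whenever the cops on its boundary could not be routed, we push the boundary past the bottleneck.

With minimum separators, crossing the final boundary yields a single new unit of flow, which cannot carry up to $k$ new cops. We therefore let the separator become larger as it is pushed, and we stop only when every region has spare flow in proportion to the number of boundary vertices it contains. The main technical point, Lemma~\ref{lem:push}, is that the separator grows by at most one vertex per stranded cop in total, however often it is pushed.

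\medskip\noindent
\textbf{The order of landing.}~The cops occupy the pushed separator in stages, starting upstream. If the robber escapes during some stage, then the only new cops inside his part of the digraph lie in a single region. If he later leaves that region, he cannot return to them. So there is at most one new batch of stranded cops at any time.

\medskip\noindent
\textbf{Further Remarks.}~Pushing separators goes back to the important separators of Marx~\cite{Marx}, and Amiri et al.~\cite{AKKRS} also place their guards on minimum separators. The requirement that the boundary of a set can itself be routed is close in spirit to trimming and boundary-linkedness in expander decompositions~\cite{SW,GRST}. We use no result from these papers.

A DAG-decomposition of width $p$ of an $n$-vertex digraph can be found in time $n^{O(p)}$ if one exists~\cite{BDHKO}. By Theorem~\ref{thm:main}, a digraph of Kelly-width $k$ can therefore be given a DAG-decomposition of width $O(k)$ in time $n^{O(k)}$, even when no ordering is supplied. The quadratic bound gave width $O(k^2)$ and time $n^{O(k^2)}$. Finally, this paper is about one of the two inequalities in the conjecture, and we make no claim about the other.

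\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and simple. For $S\subseteq V(D)$, let $N^+(S)$ be the set of vertices outside $S$ that have an in-neighbour in $S$. Put $N^+[S]=S\cup N^+(S)$ and $\kappa(S)=|N^+(S)|$. We write $S-v$ for $S\setminus\{v\}$. Since $|N^+[S]|$ is a coverage function and $|S|$ is modular, we have the following standard fact.

\begin{observation}\label{obs:submod}
For all $S,T\subseteq V(D)$, we have $\kappa(S\cup T)+\kappa(S\cap T)\le\kappa(S)+\kappa(T)$.
\end{observation}

A \emph{position} of the game is a pair $(C,r)$, where $C\subseteq V(D)$ is occupied by the cops and $r\notin C$ is the vertex of the robber. At the start, $C=\emptyset$ and the robber chooses $r$. In a move, the cops announce a set $C'$. The robber then chooses a vertex $r'\notin C'$ that is reachable from $r$ in $D-(C\cap C')$, and play continues from $(C',r')$. If there is no such vertex, he is caught. The move is \emph{monotone} if the same vertices are reachable from $r$ in $D-(C\cap C')$ as in $D-C$. We say that $p$ cops \emph{win monotonically} if they can force a capture using only monotone moves to sets of size at most $p$. This is a reachability game on finitely many positions, so it makes no difference whether strategies use memory.

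\begin{proposition}[\cite{BDHKO}]\label{prop:game}
The DAG-width of $D$ is the least $p$ such that $p$ cops win monotonically on $D$.
\end{proposition}

Our strategy uses two kinds of moves.

\begin{observation}\label{obs:moves}
Let $(C,r)$ be a position, and let $A$ be a set with $r\in A$ and $N^+(A)\subseteq C$. The following moves are monotone, and the robber is still in $A$ after them:
\begin{enumerate}
\item any move to a set $C'\supseteq C$;
\item the \emph{retreat to $A$}, which is the move to $C'=N^+(A)\cup(C\cap A)$.
\end{enumerate}
\end{observation}

\begin{proof}
In both cases $C\cap C'$ contains $N^+(A)$ and $C\cap A$. So a path from $r$ in $D-(C\cap C')$ stays in $A$ and avoids $C$.
\end{proof}

An \emph{elimination ordering} is a linear order $<$ on $V(D)$. The \emph{region} $R_u$ of a vertex $u$ is the set of vertices reachable from $u$ in $D[\{x: x\le u\}]$. The \emph{width} of the ordering is $\max_u\kappa(R_u)$. Equivalently, delete the vertices in increasing order, each time joining all in-neighbours of the deleted vertex to all its out-neighbours. Then $N^+(R_u)$ is the out-neighbourhood of $u$ when it is deleted.

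\begin{proposition}[\cite{HK}]\label{prop:kelly}
A digraph has Kelly-width at most $k+1$ if and only if it has an elimination ordering of width at most $k$.
\end{proposition}

Given an ordering, we call $I\subseteq V(D)$ an \emph{ideal} if $R_u\subseteq I$ for every $u\in I$. The sets $\emptyset$ and $V(D)$ are ideals, and so are unions and intersections of ideals.

\begin{lemma}\label{lem:ideals}
The following hold for every elimination ordering.
\begin{enumerate}
\item Each region $R_u$ is an ideal with largest vertex $u$, and every vertex of $N^+(R_u)$ is larger than $u$.
\item If $B\subsetneq Z$ are ideals and $v=\max(Z\setminus B)$, then $Z-v$ is an ideal.
\item Let $G$ be an ideal with vertices $g_1<\dots<g_m$, and let $G_i=\bigcup_{j\ge i}R_{g_j}$ for $1\le i\le m+1$. Then $G_1=G$ and $G_{m+1}=\emptyset$, and each $G_i$ is an ideal with $N^+(G_i)\subseteq N^+(G)$.
\end{enumerate}
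\end{lemma}

\begin{proof}
(1) If $w\in R_u$, then $w\le u$. Hence everything reachable from $w$ through vertices at most $w$ is reachable from $u$ through vertices at most $u$. An out-neighbour of $R_u$ that is at most $u$ would belong to $R_u$.

(2) Suppose that $v\in R_x$ for some $x\in Z-v$. Then $x>v$, so $x\in B$. This gives $v\in R_x\subseteq B$, a contradiction.

(3) Only the last inclusion needs an argument. Let $b\in N^+(G_i)$. Then $b\in N^+(R_{g_j})$ for some $j\ge i$, so $b>g_j$ by (1). If $b$ were in $G$, it would equal $g_\ell$ for some $\ell>j$ and would lie in $G_i$. Thus $b\notin G$, and $b\in N^+(G)$.
\end{proof}

\section{The monotone strategy}\label{sec:strategy}

This section proves our main result, which we restate.

\mainthm*

We fix a digraph $D$ and an elimination ordering of width $k$. By Propositions~\ref{prop:game} and~\ref{prop:kelly}, it suffices to give the strategy for $10k+1$ cops.

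\subsection{Reduction to configurations}

We first make the invariant on stranded cops precise.

\begin{definition}[Sparse sets]
A set $X\subseteq V(D)$ is \emph{sparse in} an ideal $Z$ if $|X\cap I|\le 2\kappa(I)$ for every ideal $I\subseteq Z$.
\end{definition}

Sparseness is preserved when $X$ is replaced by a subset or $Z$ by a smaller ideal.

\begin{definition}[Configurations]\label{def:config}
A \emph{configuration} is a tuple $(Z,G,B,W,F)$ of vertex sets such that:
\begin{enumerate}
\item[(C1)] $G$ is an ideal, $B$ is a region or is empty, $Z=G\cup B$, and no arc goes from $G$ to $Z\setminus G$;
\item[(C2)] $\kappa(Z)\le 3k+1$;
\item[(C3)] $W\subseteq Z$, $|W|\le 2k$, and $W$ is sparse in $Z$;
\item[(C4)] $F\subseteq B\setminus G$, and $W\cup F$ is sparse in $B$.
\end{enumerate}
A position $(C,r)$ \emph{realises} the configuration if $r\in Z$ and $C=N^+(Z)\cup W\cup F$.
\end{definition}

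Informally, the robber is confined to the ideal $Z$, and the cops are trying to confine him to $B$. The set $W$ holds the older stranded cops and $F$ holds the latest batch. Once the robber enters $G$, he can no longer reach $F$.

By (C4), $|F|\le 2\kappa(B)\le 2k$. So a position realising the configuration satisfies
\begin{equation}\label{eq:count}
|C|\le\kappa(Z)+4k\le 7k+1 .
\end{equation}
Every starting position realises $(V(D),V(D),\emptyset,\emptyset,\emptyset)$. The bound in Theorem~\ref{thm:main} therefore reduces to the next statement.

\begin{lemma}\label{lem:win}
From every position that realises a configuration, $10k+1$ cops win monotonically.
\end{lemma}

The proof of Lemma~\ref{lem:win} is in Section~\ref{sec:win}. It relies on the following lemma, which tells the cops where they can land safely.

\begin{lemma}[Pushing lemma]\label{lem:push}
Let $B\subseteq Z$ be ideals, and let $W\subseteq Z$ be sparse in $Z$. Then one can compute in polynomial time an ideal $S$ with $B\subseteq S\subseteq Z$ such that
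\begin{enumerate}
\item $\kappa(S)\le\kappa(B)+|W|$, and
\item $W\cup N^+(S)$ is sparse in $Z$.
\end{enumerate}
\end{lemma}

\subsection{Routes and two ways to push}\label{sec:machinery}

In this subsection and the next, $B$, $Z$ and $W$ are as in Lemma~\ref{lem:push}, and all ideals are subsets of $Z$. The \emph{excess} of an ideal $I$ is
\[
e(I)=2\kappa(I)-|W\cap I| .
\]
It is nonnegative because $W$ is sparse, and it is submodular by Observation~\ref{obs:submod}.

A \emph{route} from $w\in Z$ is a sequence $w=x_0,x_1,\dots,x_\ell$ in which $x_\ell$ is the only vertex outside $Z$, and each step from $x_{i-1}$ to $x_i$ has one of two types. It is either a \emph{jump}, which requires $x_i\in R_{x_{i-1}}$, or an \emph{arc step}, which requires $(x_{i-1},x_i)$ to be an arc of $D$. Note that a jump never leaves an ideal.

\begin{lemma}\label{lem:routes}
One can compute in polynomial time a route $P_w$ from each $w\in W$ such that, over all these routes, at most two arc steps end in any one vertex.
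\end{lemma}

\begin{proof}
We build a network $H$ with a source $s$, a sink $t$, and two nodes $x^-,x^+$ for each $x\in N^+[Z]$. Its arcs are:
\begin{itemize}
\item $(s,w^+)$ of capacity $1$ for $w\in W$, and $(x^-,x^+)$ of capacity $2$ for $x\in N^+[Z]$;
\item $(x^+,y^-)$ of infinite capacity for each arc $(x,y)$ of $D$ with $x\in Z$;
\item $(x^+,y^+)$ of infinite capacity for $x\in Z$ and $y\in R_x-x$;
\item $(y^+,t)$ of infinite capacity for $y\in N^+(Z)$.
\end{itemize}
Consider a cut of finite capacity, and let $I$ be the set of those $x$ for which $x^+$ is on the source side. The infinite arcs force $I$ to be an ideal contained in $Z$, and they force $y^-$ to be on the source side for every $y\in N^+(I)$. Hence the capacity is at least
\begin{equation}\label{eq:cut}
|W\setminus I|+2\kappa(I)=|W|+e(I).
\end{equation}
For every ideal $I$, the source side $\{s\}\cup\{x^+:x\in I\}\cup\{y^-:y\in N^+[I]\}$ attains this value.

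As $e\ge 0$, there is an integral flow of value $|W|$. Decompose it into paths, one starting with each arc $(s,w^+)$. The nodes $x^+$ along such a path give a route. A step into $y$ is an arc step if the path passes through $y^-$, and a jump otherwise. The capacity of $(y^-,y^+)$ bounds the number of arc steps ending in $y$.
\end{proof}

We fix these routes. For an ideal $I$ and $w\in W$ with $P_w=x_0,\dots,x_\ell$, let $p_w(I)$ be the least $i$ with $x_i\notin I$. The function $p_w$ is monotone under inclusion, and
\[
p_w(I\cap J)=\min\{p_w(I),p_w(J)\}.
\]
We have $p_w(I)\ge 1$ exactly when $w\in I$. In that case the step into $x_{p_w(I)}$ leaves $I$, so it is an arc step and it ends in $N^+(I)$. For ideals $I$ and $J$, define
\[
\lead(I,J)=|\{w\in W: p_w(I)>p_w(J)\}| .
\]
This counts the routes along which $I$ extends further than $J$. Note that $\lead(I,I\cap J)=\lead(I,J)$.

We shall only push to ideals whose additional excess is paid for by the routes along which they have advanced.

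\begin{definition}[Admissible ideals]
An ideal $S$ with $B\subseteq S\subseteq Z$ is \emph{admissible} if
\[
e(S)-e(T)\le\lead(S,T)\qquad\text{for every ideal $T$ with } B\subseteq T\subseteq S .
\]
\end{definition}

Clearly $B$ is admissible. The bound on $\kappa(S)$ will use only the case $T=B$. Requiring the inequality for all $T$ is what lets it survive repeated pushing.

\begin{lemma}[First push]\label{lem:pushone}
Let $S$ be admissible, and let $S'$ minimise $e$ among the ideals containing $S$. Then $S'$ is admissible.
\end{lemma}

\begin{proof}
Let $T$ be an ideal with $B\subseteq T\subseteq S'$. We use the choice of $S'$, then submodularity, and then the admissibility of $S$ applied to $S\cap T\supseteq B$:
\[
e(S')-e(T)\le e(S\cup T)-e(T)\le e(S)-e(S\cap T)\le\lead(S,T).
\]
Since $S\subseteq S'$, the last term is at most $\lead(S',T)$.
\end{proof}

\begin{lemma}[Second push]\label{lem:pushtwo}
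Let $S$ be admissible, and let $J$ minimise $e(J)-\lead(J,S)$ among all ideals. Then $S\cup J$ is admissible.
\end{lemma}

\begin{proof}
Let $T$ be an ideal with $B\subseteq T\subseteq S\cup J$. We pass from $T$ to $S\cup J$ by way of $T\cup J$.

The union of $S$ and $T\cup J$ is $S\cup J$, and their intersection contains $B$. Submodularity and the admissibility of $S$ give
\[
e(S\cup J)-e(T\cup J)\le e(S)-e(S\cap(T\cup J))\le\lead(S,T\cup J)\le|W_1|,
\]
where $W_1=\{w\in W: p_w(S)>p_w(J)\text{ and }p_w(S)>p_w(T)\}$.

Submodularity and the choice of $J$ give
\[
e(T\cup J)-e(T)\le e(J)-e(J\cap T)\le\lead(J,S)-\lead(J\cap T,S)=|W_2|,
\]
where $W_2=\{w\in W: p_w(J)>p_w(S)\ge p_w(T)\}$.

The sets $W_1$ and $W_2$ are disjoint, since they compare $p_w(S)$ and $p_w(J)$ in opposite ways. Every $w$ in either set satisfies $p_w(S\cup J)>p_w(T)$. Adding the two inequalities, we obtain
\[
e(S\cup J)-e(T)\le|W_1|+|W_2|\le\lead(S\cup J,T).\qedhere
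\]
\end{proof}

\subsection{Proof of the pushing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Start with $S=B$, and apply the following rules as long as possible.
\begin{itemize}
\item If some ideal containing $S$ has smaller excess than $S$, replace $S$ by an ideal $S'$ as in Lemma~\ref{lem:pushone}.
\item If some ideal $J$ has $e(J)<\lead(J,S)$, choose $J$ as in Lemma~\ref{lem:pushtwo} and replace $S$ by $S\cup J$.
\end{itemize}
Both rules keep $S$ admissible, and both make it strictly larger. For the second rule this is because $\lead(J,S)>e(J)\ge 0$ implies $J\not\subseteq S$. So the process stops after at most $|Z|$ steps. From now on $S$ denotes the final ideal. As neither rule applies, every ideal $I$ satisfies
\begin{equation}\label{eq:final}
e(S\cup I)\ge e(S)\qquad\text{and}\qquad\lead(I,S)\le e(I).
\end{equation}

\medskip\noindent\emph{Size of the separator.}
Admissibility with $T=B$ gives $e(S)\le e(B)+|W|\le 2\kappa(B)+|W|$. Hence
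\[
2\kappa(S)=e(S)+|W\cap S|\le 2\kappa(B)+2|W|,
\]
which is the first claim.

\medskip\noindent\emph{Sparseness.}
Let $I$ be an ideal. Since $S\cup I$ contains at least as many vertices of $W$ as $S$ does, the first inequality of~\eqref{eq:final} implies $\kappa(S\cup I)\ge\kappa(S)$. The set $N^+(S\cup I)$ is the disjoint union of $N^+(S)\setminus I$ and $N^+(I)\setminus N^+[S]$. Therefore
\begin{equation}\label{eq:swap}
|N^+(S)\cap I|\le|N^+(I)\setminus N^+[S]| .
\end{equation}

Next, consider a vertex $w\in W\cap I$ with $p_w(I)\le p_w(S)$. There are exactly $|W\cap I|-\lead(I,S)$ such vertices. The route $P_w$ first leaves $I$ by an arc step, and this step starts in $S$ because $p_w(I)\le p_w(S)$. So the step ends in $N^+(I)\cap N^+[S]$. At most two arc steps end in each vertex, and thus
\begin{equation}\label{eq:behind}
2\,|N^+(I)\cap N^+[S]|\ge|W\cap I|-\lead(I,S).
\end{equation}
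Combining~\eqref{eq:swap}, \eqref{eq:behind} and the second inequality of~\eqref{eq:final}, we get
\[
2\,|N^+(S)\cap I|\le 2\kappa(I)-|W\cap I|+\lead(I,S)=e(I)+\lead(I,S)\le 2e(I).
\]
It follows that $|(W\cup N^+(S))\cap I|\le|W\cap I|+e(I)=2\kappa(I)$, which is the second claim.

\medskip\noindent\emph{Running time.}
By~\eqref{eq:cut}, the cheapest cut of $H$ that corresponds to an ideal $I$ has capacity $|W|+e(I)$. For the first rule, add arcs $(s,x^+)$ of infinite capacity for all $x\in S$, and compute a minimum cut.

For the second rule, start again from $H$. For each $w\in W$ with $P_w=x_0,\dots,x_\ell$, add a node $z_w$, an arc $(s,z_w)$ of capacity $1$, and arcs of infinite capacity from $z_w$ to $x_0^+,\dots,x_{p_w(S)}^+$. In a finite cut corresponding to $I$, the node $z_w$ can be on the source side exactly when $p_w(I)>p_w(S)$. So the cheapest such cut has capacity $2|W|+e(I)-\lead(I,S)$. Each rule therefore needs one minimum cut computation.
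\end{proof}

\subsection{Winning from a configuration}\label{sec:win}

\begin{proof}[Proof of Lemma~\ref{lem:win}]
Let $(C,r)$ realise $(Z,G,B,W,F)$. We use induction on the measure $(|Z|,|G|)$, ordered lexicographically. In each case below the cops add vertices to $C$ in one or more moves and then retreat. These moves are monotone by Observation~\ref{obs:moves}. We show that, unless the robber is caught on the way, the resulting position realises a configuration of smaller measure.

A retreat to $Z'$ from a set $\widehat C$ of cops leads to a position realising a configuration $(Z',G',B',W',F')$ provided that
\begin{equation}\label{eq:retreat}
\text{the robber is in } Z',\qquad N^+(Z')\subseteq\widehat C,\qquad\text{and}\qquad\widehat C\cap Z'=W'\cup F' .
\end{equation}

\bigskip\noindent\textbf{Case 1: [$Z=B$].}
The robber is in $Z$, so $B$ is nonempty and $B=R_u$ for some $u$. The cops move to $C\cup\{u\}$ and retreat to $Z-u$. The new configuration is
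\[
\big(Z-u,\ Z-u,\ \emptyset,\ (W\cup F)-u,\ \emptyset\big).
\]

\noindent\emph{Correctness:} The set $Z-u$ is an ideal by Lemma~\ref{lem:ideals}. We have $N^+(Z-u)\subseteq N^+(R_u)\cup\{u\}$, which gives~\eqref{eq:retreat} and (C2). By (C4), the set $W\cup F\subseteq B$ is sparse in $B$, so it has size at most $2\kappa(B)\le 2k$. This gives (C3). Conditions (C1) and (C4) hold trivially.

\noindent\emph{Number of cops:} At most $k+2k+1$.

\noindent\emph{Measure drop:} $|Z|$ decreases.

\bigskip\noindent\textbf{Case 2: [$Z\ne B$ and $\kappa(Z)\le 3k$].}
Let $v=\max(Z\setminus B)$, and note that $v\in G$. The cops move to $C\cup\{v\}$ and retreat to $Z-v$. The new configuration is
\[
(Z-v,\ G-v,\ B,\ W-v,\ F).
\]

\noindent\emph{Correctness:} The set $Z-v$ is an ideal by Lemma~\ref{lem:ideals}(2), and so is $G-v=G\cap(Z-v)$. As $(Z-v)\setminus(G-v)=Z\setminus G$, condition (C1) holds. We have $N^+(Z-v)\subseteq N^+(Z)\cup\{v\}$, which gives~\eqref{eq:retreat} and (C2). Conditions (C3) and (C4) are inherited.

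\noindent\emph{Number of cops:} At most $3k+4k+1$, by~\eqref{eq:count}.

\noindent\emph{Measure drop:} $|Z|$ decreases.

\bigskip\noindent\textbf{Case 3: [$Z\ne B$ and $\kappa(Z)=3k+1$].}
Apply Lemma~\ref{lem:push} to $B$, $Z$ and $W$. We obtain an ideal $S$ with $B\subseteq S\subseteq Z$ and $\kappa(S)\le k+2k=3k$. In particular, $S\ne Z$. Put
\[
X=N^+(S)\cap Z .
\]
Then $|X|\le 3k$, the set $W\cup X$ is sparse in $Z$, and $X\subseteq Z\setminus B\subseteq G$.

Let $g_1<\dots<g_m$ be the vertices of $G$, and let $G_1\supseteq\dots\supseteq G_{m+1}$ be the ideals of Lemma~\ref{lem:ideals}(3). That lemma and (C1) give
\begin{equation}\label{eq:closed}
N^+(G_i)\subseteq N^+(G)\subseteq N^+(Z)\qquad\text{for all } i .
\end{equation}
Define $C_i=C\cup(X\setminus G_i)$. Then $C=C_1\subseteq C_2\subseteq\dots\subseteq C_{m+1}=C\cup X$. By~\eqref{eq:closed},
\[
N^+(S\cup G_i)\subseteq N^+(Z)\cup(X\setminus G_i)\subseteq C_i .
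\]

The cops play in stages $i=1,\dots,m$. At the start of stage $i$, they occupy $C_i$ and the robber is in $S\cup G_i$. This holds for $i=1$, because $S\cup G_1=Z$. In stage $i$ they move to $C_{i+1}$, and by Observation~\ref{obs:moves} the robber stays in $S\cup G_i$. If he is now in $S\cup G_{i+1}$, the stage is \emph{successful} and the next one begins.

\noindent\emph{Number of cops:} At most $|C|+|X|\le(7k+1)+3k=10k+1$, by~\eqref{eq:count}.

\medskip\noindent\textbf{Case 3.1: [All stages are successful].}
The cops occupy $C\cup X$ and the robber is in $S$. They retreat to $S$, and the new configuration is
\[
(S,\ G\cap S,\ B,\ W\cap S,\ F).
\]

\noindent\emph{Correctness:} We have $N^+(S)\subseteq N^+(Z)\cup X$. Also $X\cap S=\emptyset$ and $F\subseteq B\subseteq S$, so $(C\cup X)\cap S=(W\cap S)\cup F$. This is~\eqref{eq:retreat}. Since $B\subseteq S\subseteq Z$, we have $S=(G\cap S)\cup B$, and no arc goes from $G\cap S$ to $S\setminus G$. This is (C1). Condition (C2) holds as $\kappa(S)\le 3k$, and (C3) and (C4) are inherited.

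\noindent\emph{Measure drop:} $|S|<|Z|$.

\medskip\noindent\textbf{Case 3.2: [Stage $i$ is not successful].}
The cops occupy $C_{i+1}$ and the robber is in $G_i\setminus G_{i+1}$. They retreat to $G_i$, and the new configuration is
\[
\big(G_i,\ G_{i+1},\ R_{g_i},\ W\cap G_i,\ F'\big),\qquad\text{where } F'=X\cap(G_i\setminus G_{i+1}).
\]

\noindent\emph{Correctness:} By~\eqref{eq:closed}, $N^+(G_i)\subseteq N^+(Z)\subseteq C_{i+1}$. The old batch $F$ is disjoint from $G$ by (C4), so $C_{i+1}\cap G_i=(W\cap G_i)\cup F'$. This is~\eqref{eq:retreat}.

We have $G_i=G_{i+1}\cup R_{g_i}$. By~\eqref{eq:closed}, every arc leaving $G_{i+1}$ ends outside $Z$, and hence outside $G_i$. This is (C1). Also by~\eqref{eq:closed}, $\kappa(G_i)\le\kappa(Z)$, which is (C2). Condition (C3) is inherited. Finally, $F'\subseteq R_{g_i}\setminus G_{i+1}$, and $W\cup X$ is sparse in $Z$ and hence in $R_{g_i}$. This is (C4).

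\noindent\emph{Measure drop:} We have $|G_i|\le|Z|$. The robber is in $G_i\setminus G_{i+1}$, so $|G_{i+1}|<|G_i|\le|G|$.

\bigskip
By (C2) the three cases are exhaustive. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Every starting position realises $(V(D),V(D),\emptyset,\emptyset,\emptyset)$, so $10k+1$ cops win monotonically by Lemma~\ref{lem:win}. By Proposition~\ref{prop:kelly} we may take $k=\kw(D)-1$, and then Proposition~\ref{prop:game} gives $\dw(D)\le 10\kw(D)-9$.

To play the strategy, the cops store the current configuration and, in Case~3, the ideal $S$ and the number of the stage. The regions are found by graph search, and $S$ is found in polynomial time by Lemma~\ref{lem:push}. Each move can therefore be computed in polynomial time. \qed

\section{A lower bound on the constant}

We now show that the factor in Theorem~\ref{thm:main} cannot be smaller than $2$.

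\lowerthm*

\begin{proof}
The digraph $D_k$ has three sets of $k$ vertices, $Q$, $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$. The first two induce complete digraphs. In addition, for every $j$ there is an arc from each vertex of $Q$ to $a_j$, an arc from $a_j$ to $b_j$, and an arc from $b_j$ to each vertex of $Q$.

\medskip\noindent\emph{Kelly-width.}
Order the vertices as $a_k<\dots<a_1<b_1<\dots<b_k$, followed by $Q$. Then
\[
N^+(R_{a_j})=\{a_1,\dots,a_{j-1}\}\cup\{b_j,\dots,b_k\},\qquad N^+(R_{b_j})=Q,
\]
and $N^+(R_q)\subseteq Q$ for $q\in Q$. The ordering has width $k$, so $\kw(D_k)\le k+1$.

\medskip\noindent\emph{DAG-width.}
Suppose that $2k-1$ cops play monotonically. Call $j$ \emph{free} for a set $C$ if $a_j,b_j\notin C$. If $Q\subseteq C$ and $|C|\le 2k-1$, then some index is free for $C$.

The robber starts in $Q$. While the announced set $C'$ does not contain $Q$, he stays in $Q\setminus C'$, moving along one arc if necessary. When $Q\subseteq C'$ for the first time, he moves along one arc to a vertex $a_j$ with $j$ free for $C'$.

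From then on he maintains that $Q\subseteq C$ and that he is on $a_j$ for some $j$ free for $C$. In such a position he can reach $b_j$, which has an arc to every vertex of $Q$. So a monotone move cannot lift a cop from $Q$, and the next set $C'$ also contains $Q$. Some index $j'$ is free for $C'$, and he moves to $a_{j'}$ or stays there. He is never caught, so $\dw(D_k)\ge 2k$.
\end{proof}

\section{Conclusions}

We have shown that DAG-width is at most linear in Kelly-width, which is one of the two inequalities conjectured by Hunter and Kreutzer. The proof keeps the stranded cops routable by pushing each new separator until there is room for it.

Two questions remain. The infimum of the constants $c$ with $\dw(D)\le c\cdot\kw(D)$ for all $D$ lies between $2$ and $10$, and we do not know its value. We also do not know whether \emph{every} winning strategy against a visible robber can be made monotone at the cost of a constant factor, as asked in~\cite{KKRS}. The obstacle to extending our proof is not the pushing lemma but Lemma~\ref{lem:ideals}. An elimination ordering provides regions that are closed under taking smaller regions and that can be peeled off from upstream, and an arbitrary strategy need not provide such regions.

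\begin{thebibliography}{10}

\bibitem{AKKRS}
S.~Akhoondian Amiri, {\L}.~Kaiser, S.~Kreutzer, R.~Rabinovich, and S.~Siebertz.
Graph searching games and width measures for directed graphs.
In \emph{STACS 2015}, pages 34--47.

\bibitem{BDHKO}
D.~Berwanger, A.~Dawar, P.~Hunter, S.~Kreutzer, and J.~Obdr\v{z}\'alek.
The DAG-width of directed graphs.
\emph{J. Combin. Theory Ser. B}, 102(4):900--923, 2012.

\bibitem{GRST}
G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan.
The expander hierarchy and its applications to dynamic graph algorithms.
In \emph{SODA 2021}.

\bibitem{HK}
P.~Hunter and S.~Kreutzer.
Digraph measures: Kelly decompositions, games, and orderings.
\emph{Theoret. Comput. Sci.}, 399(3):206--219, 2008. Preliminary version in \emph{SODA 2007}.

\bibitem{KKRS}
{\L}.~Kaiser, S.~Kreutzer, R.~Rabinovich, and S.~Siebertz.
Directed width measures and monotonicity of directed graph searching.
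arXiv:1408.4745, 2014.

\bibitem{KO}
S.~Kreutzer and S.~Ordyniak.
Digraph decompositions and monotonicity in digraph searching.
\emph{Theoret. Comput. Sci.}, 412(35):4688--4703, 2011. arXiv:0802.2228.

\bibitem{Marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoret. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{NRSS}
R.~Neogi, M.~S. Ramanujan, S.~Saurabh, and R.~Sharma.
On the parameterized complexity of deletion to $\mathcal H$-free strong components.
In \emph{MFCS 2020}.

\bibitem{SW}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: faster, stronger, and simpler.
In \emph{SODA 2019}.

\end{thebibliography}

\end{document}
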